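\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nf}{\mathrm{nf}}

\begin{document}
\title{Geodesic rewriting systems beyond pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diekert, Duncan and Miasnikov showed that triangular geodesic rewriting systems for groups correspond to pregroups, and that finite geodesic systems and finite geodesically perfect systems define the same groups, the virtually free ones. We study these results without the hypotheses ``triangular'', ``finite'' and ``group''. A geodesic system for a group, over any inverse-closed alphabet and with rules of length at most $k$, becomes geodesically perfect on adding rules of length at most $2k-2$, and this bound is optimal. Every countable acylindrically hyperbolic group has a geodesically perfect system with rules of length at most $38$ and with unbounded, acylindrical Cayley graph. Already for $k=3$ a geodesic system need not come from a pregroup. For monoids, completion is always possible when $k=2$. For $k=3$ we construct a finite geodesic system whose monoid embeds in a group and has undecidable word problem. This answers a question of the same authors.
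\end{abstract}

\tableofcontents

\section{Introduction}

The simplest way to look for a shortest representative of an element of a group or monoid is to apply length-reducing rules until none applies. A rewriting system for which this always succeeds is called \emph{geodesic}. If moreover its length-preserving rules connect any two shortest representatives of an element, it is called \emph{geodesically perfect}. Systems of the second kind go back to Nivat and Benois \cite{NB}. Gilman, Hermiller, Holt and Rees \cite{GHHR} proved that the groups with a finite geodesic system are the finitely generated virtually free groups.

Diekert, Duncan and Miasnikov \cite{DDM} linked both notions to the pregroups of Stallings \cite{Sta}. They proved that the system associated with a pregroup is geodesically perfect, and that every triangular geodesic group system comes from a pregroup \cite[Theorems 8.4 and 8.10]{DDM}. Using theorems of Muller and Schupp and of Rimlinger, they deduced that a group with a finite geodesic system has a finite geodesically perfect one, in general over another alphabet \cite[Corollary 8.7]{DDM}. See \cite{DW} for a later account. These results concern groups only, and they require either that the rules have length at most two or that there are finitely many of them. Here we allow arbitrary alphabets and assume only a bound on the length of the rules, which we call the \emph{width}.

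In Section~\ref{sec:completion} we show that, for groups, the passage from geodesic to geodesically perfect systems needs neither finiteness nor a change of alphabet. Over an inverse-closed alphabet a geodesic system of width $k$ is completed by rules of length at most $2k-2$, and for every $k$ this is best possible (Theorem~\ref{thm:completion}). The case $k=2$ is that of pregroups. In that case the conclusion holds for all monoids.

For monoids it fails as soon as $k=3$. An example in \cite{DDM} shows that a finite geodesic system need not extend to a finite geodesically perfect one, but its monoid does have such a system over a larger alphabet. Problem~5.5 of \cite{DDM} asks whether a finite geodesic system can have undecidable word problem. In Section~\ref{sec:monoid} we show that it can, even if the width is three and the monoid embeds in a group (Theorem~\ref{thm:monoid}). Thus the equivalence of the two kinds of finite presentation does not extend even to submonoids of groups.

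Over infinite alphabets every group has a geodesically perfect system, obtained from its multiplication table, so one should ask for systems with unbounded Cayley graph. In Section~\ref{sec:ah} we construct such a system, of width at most $38$, for every countable acylindrically hyperbolic group. This class includes the non-elementary hyperbolic groups, most mapping class groups and $\mathrm{Out}(F_n)$ for $n\geq2$; see \cite{Osin}. We obtain a characterisation of the class which parallels that of virtually free groups, with finiteness of the alphabet replaced by acylindricity (Theorem~\ref{thm:ah}). The closest earlier result is due to Balasubramanya \cite{Bal}: these groups have unbounded acylindrical Cayley graphs which are quasi-trees. Our Cayley graphs are quasi-trees too, and in addition their local geodesics are exactly geodesic. They are built from the projection complexes of Bestvina, Bromberg and Fujiwara \cite{BBF}, in the form given by these authors and Sisto \cite{BBFS}.

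Finally, in Section~\ref{sec:pregroups} we show that pregroups cannot account for these systems. There are non-elementary hyperbolic groups for which every pregroup gives a bounded Cayley graph, and the correspondence with pregroups already breaks down at width three. We do not know the best value of the constant $38$.

\section{Rewriting systems of finite width}

\subsection{Basics}

Our terminology follows \cite{DDM}; for general background see \cite{BO}. Let $\Gamma$ be an alphabet, possibly infinite, and write $1$ for the empty word. All our systems $S\subseteq\Gamma^*\times\Gamma^*$ are \emph{Thue systems}. This means that $S=S_R\cup S_P$, where the rules of $S_R$ reduce length and $S_P$ is a symmetric set of length-preserving rules. A word is \emph{geodesic} if no shorter word represents the same element of $M=\Gamma^*/S$.

\begin{definition}
The system $S$ is \emph{geodesic} if every $S_R$-irreducible word is geodesic. It is \emph{geodesically perfect} if, in addition, any two geodesics which are equal in $M$ are connected by rules of $S_P$. It has \emph{width} $k$ if no rule has a side longer than $k$. We write $S^{(m)}$ for the union of $S$ and all rules $\ell\leftrightarrow r$ such that $|\ell|=|r|\leq m$ and $\ell=r$ in $M$.
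\end{definition}

A finite geodesically perfect system has decidable word problem. It is decidable whether a finite system is geodesically perfect (\cite{NB}, see \cite[Proposition 6.1]{DDM}). The Knuth-Bendix procedure of \cite{DDM} halts on a finite system exactly when some finite geodesically perfect system generates the same congruence \cite[Proposition 6.3]{DDM}.

\subsection{Local geodesics}

By a \emph{group system} for $G$ we mean a system defining $G$ whose alphabet is an inverse-closed generating set $\Gamma\subseteq G\setminus\{1\}$. Its \emph{Cayley graph} is that of $(G,\Gamma)$, and $d$ denotes the metric of this graph. A path in a graph is a \emph{$k$-local geodesic} if all its subpaths of length at most $k$ are geodesics.

\begin{lemma}\label{lem:local}
Let $k\geq2$, and suppose that all $k$-local geodesics in the Cayley graph of $(G,\Gamma)$ are geodesics. Then the set $R_k$ of rules $\ell\to r$ with $|r|<|\ell|\leq k$ and $\ell=r$ in $G$ is a geodesic group system for $G$.
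\end{lemma}

\begin{proof}
Irreducible words label $k$-local geodesics, hence geodesics. In particular every word representing $1\in G$ reduces to the empty word. Therefore $\Gamma^*/R_k$ is a group, and it maps onto $G$ with trivial kernel.
\end{proof}

\section{Completion of geodesic systems}\label{sec:completion}

\subsection{Groups}

The next proof uses the fact that multiplying a geodesic by a letter disturbs only a bounded suffix. This is the observation behind the pushdown automata of \cite{Die,GHHR,DDM}.

\begin{theorem}\label{thm:completion}
Let $S$ be a geodesic system of width $k\geq2$ which defines a group, and suppose that the inverse of each letter is represented by a word of length at most $c$. Then the following hold.
\begin{enumerate}[1)]
\item The system $S^{(m)}$ is geodesically perfect for $m=(c+1)(k-1)$.
\item In particular, if $S$ is a group system then $S^{(2k-2)}$ is geodesically perfect. For no $k$ can $2k-2$ be replaced by a smaller number, even for finite systems.
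\end{enumerate}
\end{theorem}

\begin{proof}
Let $u,v$ be geodesics of length $n$ representing the same element. We connect them by induction on $n$. Let $n\geq1$, write $v=v_0a$ with $a\in\Gamma$, and choose a word $w$ of length at most $c$ representing $a^{-1}$. As $uw=v_0$ in the group, $S_R$ reduces $uw$ to a geodesic of length $n-1$. This takes at most $c+1$ steps.

At each stage consider the prefix of $u$ which has not yet been touched. It is geodesic, so it cannot contain the left-hand side used in the next step. Hence it loses at most $k-1$ letters in that step. The final word is therefore $ps$, where $u=pr$ and $|r|\leq m$. Cancelling $p$ gives $r=sa$ in the group, and $|r|=|sa|$. So one rule of $S^{(m)}$ turns $u$ into $psa$. By induction $ps$ is connected to $v_0$, which proves 1). Optimality is shown in the following example.
\end{proof}

\begin{example}
Let $\Theta$ be the graph formed by two cycles of length $2k-1$ with one common edge $pq$. Thus $p$ and $q$ are also joined by two arcs of length $2k-2$.

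A $k$-local geodesic of $\Theta$ does not backtrack and has at most $k-1$ consecutive edges in either cycle, so it cannot traverse a whole arc. If it stays in one cycle, it is a geodesic. Otherwise it joins interior vertices $x,y$ of different arcs, and up to symmetry there are two cases.
\begin{itemize}
\item It consists of $i\leq k-1$ edges from $x$ to $p$ and $j\leq k-1$ edges from $p$ to $y$, and avoids $q$. Then $d(x,q)\geq d(x,p)=i$ and $d(y,q)\geq d(y,p)=j$.
\item It consists of $i\leq k-2$ edges from $x$ to $p$, the edge $pq$, and $j\leq k-2$ edges from $q$ to $y$. Then $d(x,q)=i+1$ and $d(y,p)=j+1$.
\end{itemize}
Every path from $x$ to $y$ meets $p$ or $q$, so in both cases we have a geodesic.

Let $\Gamma$ consist of the elements $v^{-1}w$ of the free group on the vertices of $\Theta$, where $v,w$ are adjacent, and let $G=\gen{\Gamma}$. We identify letters with oriented edges, so that a word splits into maximal walks in $\Theta$. If the word is geodesic, then so is each walk. Conversely, if the $i$-th walk is a geodesic from $v_i$ to $w_i$ for all $i$, then $v_1^{-1}w_1v_2^{-1}w_2\cdots$ is freely reduced, so the group element determines all $v_i$ and $w_i$. It follows that a word is geodesic exactly when its maximal walks are.

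By Lemma~\ref{lem:local}, $R_k$ is a finite geodesic system for $G$. Let $x,y$ be the midpoints of the arcs. Then $x^{-1}y$ has exactly two geodesic representatives. They have length $2k-2$ and differ in both their first and their last letters, so no shorter rules connect them.
\end{example}

It is undecidable whether a finite system is geodesic \cite[Theorem 5.6]{DDM}. For groups we obtain the opposite.

\begin{corollary}
The Knuth-Bendix procedure of \cite{DDM} halts on every finite geodesic system which defines a group. Given a finite system known to define a group, one can decide whether it is geodesic.
\end{corollary}

\begin{proof}
For a finite alphabet the constant $c$ exists and $S^{(m)}$ is finite. This gives the first statement. It also shows that $S$ is geodesic if and only if adding finitely many of its length-preserving consequences makes it geodesically perfect. Search for such consequences and, in parallel, for an $S_R$-irreducible word equal to a shorter word. Exactly one search succeeds.
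\end{proof}

\subsection{Monoids of width two}

\begin{proposition}\label{prop:two}
If $S$ is a geodesic system of width two, defining any monoid $M$, then $S^{(2)}$ is geodesically perfect.
\end{proposition}

\begin{proof}
This is a critical pair argument, as in \cite{NB}. Let $\approx$ be the congruence generated by the length-preserving rules of $S^{(2)}$. We show by induction on $|u|$ that all geodesics obtained by $S_R$ from words $v\approx u$ lie in a single $\approx$-class $\gamma(u)$. Then $\gamma$ is invariant under every rule, and the proposition follows.

We may assume that $u$ is not geodesic. On words shorter than $u$, the value of $\gamma$ is unchanged when a factor of length at most two is replaced by another such factor equal to it in $M$. Indeed the two factors reduce to geodesics which are related by one rule.

Suppose that $u$ reduces in one step both to $u_1$ and to $u_2$. If the left-hand sides are disjoint, then $u_1$ and $u_2$ have a common descendant. If not, they lie in a factor of length at most three, and the previous paragraph applies. So $\gamma(u_1)=\gamma(u_2)$.

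It remains to show that if $v$ arises from $u$ by one length-preserving rule, then $v$ reduces in one step to some $v_1$ with $\gamma(v_1)=\gamma(u_1)$. This is clear if the two rules act on disjoint factors. Otherwise they act within a non-geodesic factor of length at most three. The corresponding factor of $v$ is not geodesic either, so it can be reduced, and we conclude as before.
\end{proof}

\section{Geodesic systems with undecidable word problem}\label{sec:monoid}

\begin{theorem}\label{thm:monoid}
For every finitely presented group $Q$ there is a finite geodesic system $S$ of width three such that
\begin{enumerate}[1)]
\item the monoid $M$ defined by $S$ embeds in a group;
\item the word problems of $M$ and $Q$ are Turing equivalent.
\end{enumerate}
\end{theorem}

By the Novikov-Boone theorem this has the following consequence.

\begin{corollary}
There is a submonoid of a group which has a finite geodesic system of width three and undecidable word problem. It has no finite geodesically perfect system over any alphabet.
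\end{corollary}

The letters which record moves, and the squaring relations below, are modelled on the Boone-Britton construction \cite[Chapter 12]{Rot}. The method of proving a system geodesic by identifying letters comes from \cite[Example 5.9]{DDM}.

\subsection{The system}

Write $Q=X^*/\{r=1\mid r\in R\}$ with $X$ and $R$ finite. Let $B\subseteq Q$ be the finite set of elements represented by $1$, by a letter of $X$, or by a prefix of a word in $R$.

Our alphabet consists of \emph{states} $q_g$, for $g\in B$, of \emph{left letters}, among which are those of $X$, and of a \emph{right letter} $a'$ for each left letter $a$. For a word $w=a_1\cdots a_n$ in left letters put $w'=a_n'\cdots a_1'$. A \emph{configuration} is a word $uq_gv'$ with $u,v\in X^*$. Its \emph{value} in $Q$ is obtained by reading $x$ and $x'$ as $x$, and $q_g$ as $g$. A \emph{move} is one of the replacements
\[
xq_g\rightsquigarrow q_{xg},\qquad q_{xg}\rightsquigarrow xq_g,\qquad
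q_gx'\rightsquigarrow q_{gx},\qquad q_{gx}\rightsquigarrow q_gx',
\]
where $x\in X$ and both subscripts lie in $B$. Moves preserve the value. They allow us to change any state to $q_1$ by writing out letters, to shift $q_1$ past a letter, and to insert or delete a relator next to $q_1$. Hence every configuration of value $1$ can be carried to the word $q_1$. We write a move $\rho$ as
\[
u_\rho\, p_\rho\, v_\rho'\rightsquigarrow \hat u_\rho\,\hat p_\rho\,\hat v_\rho' .
\]
Here $p_\rho,\hat p_\rho$ are states, one of $u_\rho,v_\rho,\hat u_\rho,\hat v_\rho$ is a letter of $X$, and the other three are empty.

Let $J$ consist of a letter $e$ and a letter $h_\rho$ for each move $\rho$. The left letters are those of $X\cup J$, two \emph{brackets} $b_0,b_1$, and a letter $z_{\rho,x}$ for each move $\rho$ and each $x\in X$. We also put $z_{\rho,1}=h_\rho$. The system $S$ has the rules
\begin{align}
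jjy&\longrightarrow yj && (j\in J,\ y\in X\cup\{b_0,b_1\}),\label{r1}\\
h_\rho ex&\longrightarrow z_{\rho,x} && (\rho\text{ a move},\ x\in X),\label{r2}\\
z_{\rho,\hat u_\rho}\,\hat p_\rho\, z_{\rho,\hat v_\rho}'&\longrightarrow u_\rho p_\rho v_\rho' && (\rho\text{ a move}),\label{r3}\\
b_0q_1b_0'&\longleftrightarrow b_1q_1b_1',\label{r4}
\end{align}
and the mirror image $\ell'\to r'$ of each rule $\ell\to r$ in \eqref{r1} and \eqref{r2}. Let $T$ be the set of length-reducing rules not involving $b_1$ or $b_1'$, and let $N$ be the monoid it defines on the remaining letters. Let $\pi$ be the map on words which replaces $b_1,b_1'$ by $b_0,b_0'$. It induces a homomorphism $M\to N$.

\begin{lemma}\label{lem:geod}
The system $T$ is convergent, and $\pi$ maps $S_R$-irreducible words to $T$-irreducible words. The system $S$ is geodesic.
\end{lemma}

\begin{proof}
The left-hand sides of $T$ are distinct words of length three. Those in \eqref{r1} and \eqref{r2} consist of two letters of $J$ followed by a letter of $X\cup\{b_0\}$. Those in \eqref{r3} consist of a left letter, a state and a right letter, and involve no letter of $X\cup\{b_0\}$ or its mirror image. So there are no overlaps, and $T$ is convergent.

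If $\pi(\ell)$ is a left-hand side of $T$, then $\ell$ is one of $S_R$. Thus, if $w$ is $S_R$-irreducible, $\pi(w)$ is $T$-irreducible and hence shortest in its class in $N$. Since $\pi$ preserves length, $w$ is geodesic.
\end{proof}

Define a homomorphism $\psi\colon M\to Q*\gen{\kappa}*\gen{\beta}$, with $\kappa,\beta$ of infinite order, by
\[
j,j'\mapsto1,\qquad x,x',z_{\rho,x},z_{\rho,x}'\mapsto x,\qquad q_g\mapsto g,\qquad
b_i\mapsto\beta\kappa^i,\qquad b_i'\mapsto\kappa^{-i}\beta,
\]
for $j\in J$ and $x\in X$. Each rule is respected by this assignment.

\begin{lemma}\label{lem:flip}
Let $w=UpV'$, where $p$ is a state and $U,V$ are words in left letters other than brackets. Then $b_0wb_0'=b_1wb_1'$ in $M$ if and only if $\psi(w)=1$.
\end{lemma}

\begin{proof}
If the equation holds, then $\psi(w)\in Q$ commutes with $\kappa$, so it is trivial.

Conversely let $\psi(w)=1$. Reading \eqref{r2} and \eqref{r1} backwards we remove the letters $z_{\rho,x}$ and push the letters of $J$ outwards. So $w=\alpha C\delta'$ in $M$, with $\alpha,\delta\in J^*$ and $C$ a configuration of value $1$. Reading \eqref{r3} backwards and then doing the same, we can apply any move to $C$ at the price of changing $\alpha$ and $\delta$. We may therefore take $C=q_1$. If $\varphi$ doubles each letter of $J$, then $b_iwb_i'=\varphi(\alpha)\,b_iq_1b_i'\,\varphi(\delta)'$ in $M$. By \eqref{r4} this does not depend on $i$.
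\end{proof}

Taking $w=q_1x_1'\cdots x_n'$ reduces the word problem of $Q$ to that of $M$. This already answers \cite[Problem 5.5]{DDM}. The rest of the section provides the embedding in a group.

\subsection{An HNN-extension}

Put $Y=X\cup\{b_0\}$ and
\[
A=\gen{J,Y\mid yjy^{-1}=j^2\ \ (j\in J,\ y\in Y)}.
\]
This is a multiple HNN-extension of the free group $F(J)$ along the injective endomorphism $\varphi\colon j\mapsto j^2$. In $A$ we read $z_{\rho,x}$ as the word $h_\rho ex$.

Let $\cT$ consist of $1$ and of the reduced words in $F(J)$ whose last syllable (maximal power of a letter) has exponent exactly $1$. Reducing last syllables modulo two shows that each element of $F(J)$ has the form $t\varphi(f)$ with $t\in\cT$. If $f\neq1$ has last syllable $j^m$, then $t\varphi(f)$ has last syllable $j^{2m}$ or $j^{2m+1}$, and so is not in $\cT$. Thus $\cT$ is a left transversal for $\varphi(F(J))$. We also see that
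\begin{equation}\label{neg}
\text{if $t\varphi(f)$ ends with $j^{-1}$, then so does $f$.}
\end{equation}
By the normal form theorem \cite[Chapter IV.2]{LS}, each $g\in A$ is represented by a unique word
\[
\nf(g)=t_1y_1^{\varepsilon_1}\cdots t_ny_n^{\varepsilon_n}f
\]
which is freely reduced and has $y_i\in Y$, $\varepsilon_i=\pm1$, $f\in F(J)$ and $t_i\in\cT$, with $t_i=1$ whenever $\varepsilon_i=-1$.

Positive words to which \eqref{r1} does not apply are normal forms. So the submonoid $A^+$ generated by $J\cup Y$ consists of the elements with positive normal form. Moreover two words in the left letters of $N$ which are equal in $A$ are equal in $N$.

Let $F$ be the free group on the set of moves. Define homomorphisms $\lambda,\mu\colon F\to A$ by
\[
\lambda(\rho)=u_\rho^{-1}z_{\rho,\hat u_\rho},\qquad \mu(\rho)=v_\rho^{-1}z_{\rho,\hat v_\rho}.
\]

\begin{lemma}\label{lem:ping}
The following hold, and likewise for $\mu$ and $v_\rho$.
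\begin{enumerate}[1)]
\item The homomorphism $\lambda$ is injective.
\item If $\omega\in F$ is reduced and $g,g\lambda(\omega)\in A^+$, then $g\lambda(\omega_0)\in A^+$ for every prefix $\omega_0$ of $\omega$.
\item If $\rho$ is a move and $g,g\lambda(\rho)\in A^+$, then $gu_\rho^{-1}\in A^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $g$ has \emph{tail} $\rho$ if $\nf(g)$ ends with the word $z_{\rho,\hat u_\rho}$, and tail $\rho^{-1}$ if $\nf(g)$ ends with $h_\rho^{-1}$. An element has at most one tail.

Fix $g$ and $\rho$, and put $\bar g=gu_\rho^{-1}$. Suppose first that $\nf(\bar g)$ ends with $h_\rho^{-1}$. We claim that $g$ has tail $\rho^{-1}$. This is clear if $u_\rho=1$. If $u_\rho=x$, write $\nf(\bar g)=Wf$, where $W$ is empty or ends with a letter of $Y^{\pm1}$, and let $f=t\varphi(f_0)$. Then $\nf(g)$ is $Wtxf_0$, after cancelling $x^{-1}x$ if $t=1$ and $W$ ends with $x^{-1}$. The claim follows from \eqref{neg}.

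If $\nf(\bar g)$ does not end with $h_\rho^{-1}$, then
\begin{equation}\label{append}
\nf(g\lambda(\rho))=\nf(\bar g)\,z_{\rho,\hat u_\rho},
\end{equation}
because reduced words ending with $h_\rho e$ belong to $\cT$. If $g\in A^+$ we must be in this second case, and \eqref{append} gives 3).

We have shown, for $s=\rho$, that $g$ has tail $s^{-1}$ or $g\lambda(s)$ has tail $s$. The statement for $s=\rho^{-1}$ is the same one applied to $g\lambda(s)$. Now let $\omega=s_1\cdots s_n$ be reduced, and put $g_i=g\lambda(s_1\cdots s_i)$. If $g_i$ has tail $s_i$, then it does not have tail $s_{i+1}^{-1}$, so $g_{i+1}$ has tail $s_{i+1}$. Hence there is $m$, with $0\leq m\leq n$, such that $g_{i-1}$ has tail $s_i^{-1}$ for $i\leq m$ and $g_i$ has tail $s_i$ for $i>m$.

The identity has no tail. So if $g=1$ and $n\geq1$, then $m=0$ and $g_n\neq1$. This is 1). If $a\in A^+$ has tail $s$, then $s$ is a move $\rho$ and $a\in A^+z_{\rho,\hat u_\rho}$, so $a\lambda(s)^{-1}\in A^+u_\rho\subseteq A^+$. Applying this from $g_0$ and from $g_n$ towards $g_m$ gives 2).
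\end{proof}

\subsection{Embedding in a group}

A non-empty word has \emph{type} $(0,0)$ if it consists of left letters, type $(1,1)$ if it consists of right letters, and type $(0,1)$ if it has the form $UpV'$ with $p$ a state and $U,V$ words in left letters. Other words have no type. The two sides of each rule have the same type.

Let $A'$ be the mirror copy of $A$, so that $g\mapsto g'$ is an anti-isomorphism. Let $L$ be the group obtained from $A*A'$ by adjoining the states, subject to the relations \eqref{r3}. There is a natural homomorphism $N\to L$.

\begin{lemma}\label{lem:N}
Words over the alphabet of $N$ which have a type are non-trivial in $L$. If two words of the same type are equal in $L$, then they are equal in $N$.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the states, with an edge $\rho$ from $p_\rho$ to $\hat p_\rho$ for each move $\rho$. It is connected, and its edge paths are words in the generators of $F$ and their inverses. Relation \eqref{r3} reads $p_\rho=\lambda(\rho)\,\hat p_\rho\,\mu(\rho)'$. For each state $p$ let $\gamma_p$ be the path from $q_1$ to $p$ in a fixed spanning tree. The tree relations eliminate all states except $q_1$, through
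\[
p=\lambda(\gamma_p^{-1})\,q_1\,\mu(\gamma_p^{-1})'.
\]
The other relations become $q_1^{-1}\lambda(\omega)q_1=(\mu(\omega)')^{-1}$, for $\omega$ in the fundamental group of the graph at $q_1$. By Lemma~\ref{lem:ping}, $L$ is thus an HNN-extension of $A*A'$ with stable letter $q_1$. So $A$ and $A'$ embed in $L$, which settles the types $(0,0)$ and $(1,1)$. Words of type $(0,1)$ contain the stable letter once and are non-trivial.

Suppose that $UpV'=\tilde U\tilde p\tilde V'$ in $L$. By Britton's lemma there is a loop $\omega_1$ at $q_1$ with
\[
\tilde U\lambda(\gamma_{\tilde p}^{-1})=U\lambda(\gamma_p^{-1}\omega_1),\qquad
\tilde V\mu(\gamma_{\tilde p}^{-1})=V\mu(\gamma_p^{-1}\omega_1).
\]
So $\tilde U=U\lambda(\omega)$ and $\tilde V=V\mu(\omega)$ in $A$, for a reduced path $\omega$ from $p$ to $\tilde p$. Let $\omega_0$ be a prefix of $\omega$ and $p_0$ its final state. By part 2) of Lemma~\ref{lem:ping}, $U\lambda(\omega_0)$ and $V\mu(\omega_0)$ lie in $A^+$. Hence $U\lambda(\omega_0)\,p_0\,(V\mu(\omega_0))'$ is a well-defined element of $N$. By part 3), the elements belonging to consecutive prefixes are, in some order,
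\[
W_1\,u_\rho p_\rho v_\rho'\,W_2'\quad\text{and}\quad W_1\,z_{\rho,\hat u_\rho}\hat p_\rho z_{\rho,\hat v_\rho}'\,W_2',
\]
with $W_1,W_2$ positive. These are equal in $N$ by \eqref{r3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoid}]
Let $G=L\times(Q*\gen{\kappa}*\gen{\beta})$, and let $f\colon M\to G$ have components induced by $\pi$ and $\psi$. Let $w,\tilde w$ have the same type and satisfy $f(w)=f(\tilde w)$. We claim that $w=\tilde w$ in $M$.

We may assume that both words are $S_R$-irreducible. By Lemmas~\ref{lem:N} and~\ref{lem:geod} the words $\pi(w)$ and $\pi(\tilde w)$ are identical, so $w$ and $\tilde w$ differ only in the indices of their brackets. Since $\beta$ occurs with positive exponents only, $\psi(w)$ determines the elements of $Q*\gen{\kappa}$ between consecutive occurrences of $\beta$ and at the two ends. Each has the form $g$, $\kappa^ig$, $g\kappa^{-j}$ or $\kappa^ig\kappa^{-j}$, where $i,j$ are indices of brackets and $g\in Q$ depends only on $\pi(w)$. This determines the indices, except in the last form when $g=1$ and $i=j$. That form arises only between the last left bracket and the first right bracket. So $w$ and $\tilde w$ are identical or differ by an exchange as in Lemma~\ref{lem:flip}. This proves the claim.

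The last step is a general device for universal monoids of categories, cf.\ Wehrung \cite{Weh}. Send a letter $a$ of type $(s,t)$ to $\tau^{-s}f(a)\tau^t\in G*\gen{\tau}$, with $\tau$ of infinite order. A word $w$ of type $(s,t)$ is sent to $\tau^{-s}f(w)\tau^t$, so we obtain a homomorphism on $M$. A non-empty word factorises uniquely as $w_1\cdots w_n$, where $w_i$ has type $(s_i,t_i)$ and $t_i\neq s_{i+1}$. Its image is
\[
\tau^{-s_1}f(w_1)\,\tau^{t_1-s_2}f(w_2)\cdots f(w_n)\,\tau^{t_n}.
\]
By Lemma~\ref{lem:N} this is reduced in the free product. So it is non-trivial and determines $n$, all the types, and all the $f(w_i)$. By the claim it determines each $w_i$ in $M$. This proves 1).

The argument also shows that two $S_R$-irreducible words are equal in $M$ exactly when they differ by exchanges as in Lemma~\ref{lem:flip}. This can be tested with an oracle for the word problem of $Q$, which completes the proof of 2).
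\end{proof}

\section{Geodesically perfect systems for acylindrically hyperbolic groups}\label{sec:ah}

An isometric action is \emph{acylindrical} if for each $r$ there are $R$ and $n$ such that, for any two points at distance at least $R$, at most $n$ group elements move both by at most $r$. A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a geodesic hyperbolic space \cite{Osin}. In the first two subsections $G$ is a countable group of this kind.

\subsection{Standard paths}

We need the following from the literature. The group $G$ has an infinite proper hyperbolically embedded subgroup $H$ \cite{Osin}. This subgroup carries a left-invariant metric with finite balls, which we transport to its left cosets. For distinct cosets $X,Y$ there are non-empty sets $\pi_Y(X)\subseteq Y$, of diameter at most a constant $\theta>0$, such that $\pi_{gY}(gX)=g\pi_Y(X)$ and the functions
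\[
d_Y(X,Z)=\operatorname{diam}\bigl(\pi_Y(X)\cup\pi_Y(Z)\bigr)
\]
satisfy the strong projection axioms of \cite{BBFS}. See \cite[Section 3]{Bal} together with \cite[Theorem 4.1]{BBFS}.

Fix $K\geq3\theta$. The \emph{projection complex} $\cP$ is the graph on $G/H$ in which distinct $X,Z$ are adjacent if $d_Y(X,Z)\leq K$ for all other $Y$. For any $X\neq Z$, the cosets $Y$ with $d_Y(X,Z)>K$ are, in a natural order, the interior vertices of a path $[X,Z]$ in $\cP$. It is called the \emph{standard path} \cite[Lemma 3.1]{BBFS}. Let $\ell(X,Z)$ be its length, and let $[X,X]$ be the trivial path.

Three consecutive vertices $X,Y,Z$ of a walk form a \emph{turn} at $Y$. We call it \emph{legal} if $d_Y(X,Z)>K$, and a \emph{reversal} if $X=Z$. We use the projection axioms only through the following consequences.
\begin{enumerate}[(S1)]
\item A walk is a standard path if and only if all its turns are legal \cite[Proposition 2.3 and Lemma 2.4]{BBFS}.
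\item The sequence of interior vertices of $[X,Z]$ consists of an initial segment of that of $[X,Y]$, then at most two vertices, then a terminal segment of that of $[Y,Z]$ \cite[Lemma 3.6]{BBFS}. Hence
\[
\ell(X,Z)\leq\ell(X,Y)+\ell(Y,Z)+1,
\]
and all but at most three oriented edges of $[X,Z]$ are oriented edges of $[X,Y]$ or $[Y,Z]$.
\item The graph $\cP$ is a quasi-tree, and its metric lies between $\ell/2$ and $\ell$ \cite[Theorem 3.5 and Corollary 3.7]{BBFS}.
\item The action on $\cP$ is acylindrical provided that the common stabilisers of pairs of distinct cosets have uniformly bounded order \cite[Theorem 3.9]{BBFS}.
\end{enumerate}
The proviso in (S4) holds, since the common stabiliser of $X$ and $Y$ acts freely on $\pi_Y(X)$, and this set lies in a ball of radius $\theta$.

\subsection{The generating set}

The elements of a coset $Y$ will serve as labels, each permitting certain legal turns at $Y$. As $H$ is infinite, there are enough labels to permit every legal turn without permitting a turn which is neither legal nor a reversal.

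\begin{lemma}\label{lem:D}
There is a set $D$ of neighbours of the vertex $H$ in $\cP$ such that
\begin{enumerate}[1)]
\item any two distinct elements of $D$ form a legal turn at $H$;
\item every neighbour of $H$ forms a legal turn with some element of $D$;
\item if $X,Y,Z$ is a legal turn or a reversal, then $X,Z\in yD$ for some $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Balls in $H$ are finite. So for neighbours $X,Z$ of $H$ we have $d_H(hX,Z)>K$ for all but finitely many $h\in H$. In particular each neighbour belongs to a legal turn.

Since $G$ is countable, we can list the pairs forming legal turns at $H$ in an infinite sequence $\{X_i,Z_i\}$. Choose $h_i\in H$ successively so that each of $h_iX_i$ and $h_iZ_i$ forms a legal turn with all $h_jX_j$ and $h_jZ_j$ for $j<i$. Let $D$ consist of all the $h_iX_i$ and $h_iZ_i$. Then 1) holds, and 3) follows by translation.

The set $D$ is infinite, and by 1) its elements have distinct projections to $H$. Only finitely many of these projections lie in a given ball, which gives 2).
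\end{proof}

Let
\[
\Gamma=\{g\in G\mid gH\in D\text{ and }g^{-1}H\in D\}.
\]
Thus $x,y\in G$ are adjacent in the Cayley graph exactly when $yH\in xD$ and $xH\in yD$. Call a walk in $\cP$ \emph{admissible} if each of its turns is legal or a reversal. By 1), a path $x_0,\dots,x_n$ in the Cayley graph projects to an admissible walk $x_0H,\dots,x_nH$. By 3), a non-trivial admissible walk from $xH$ to $zH$ lifts to a path from $x$ to $z$, provided that its second vertex is in $xD$ and its penultimate vertex is in $zD$.

\begin{lemma}\label{lem:length}
Let $x,z\in G$ and $\ell=\ell(xH,zH)$.
\begin{enumerate}[1)]
\item We have $d(x,z)\leq\ell+4$. In particular $\Gamma$ generates $G$.
\item A path of length $n$ from $x$ to $z$ has $n\geq\ell$. Its projection traverses all but at most $3(n-\ell)$ of the oriented edges of $[xH,zH]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=xH$ and $Z=zH$. If $X\neq Z$, choose $U\in xD$ forming a legal turn at $X$ with the second vertex of $[X,Z]$, and choose $V\in zD$ similarly at the other end. The walk which goes from $X$ to $U$ and back, along $[X,Z]$, and then to $V$ and back is admissible and lifts as required. If $X=Z$, use $X,U,X,V,X$, where $U\in xD$ and $V\in zD$ form a legal turn. This proves 1).

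For 2), shorten the projected walk by replacing a reversal $U,V,U$ by $U$, until no reversal remains. Suppose that this takes $t$ steps. Each step creates at most one new turn, so the resulting walk has $m\leq t$ turns which are not legal. By (S1) it is a concatenation of $m+1$ standard paths, of total length $n-2t$. Applying (S2) $m$ times gives $\ell\leq n-2t+m\leq n-m$, and shows that at most $3m$ oriented edges of $[X,Z]$ are missed.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $x_0,\dots,x_n$ be a path and $y_0,\dots,y_m$ a geodesic, both from $x$ to $z$. Suppose that $39\leq n\leq m+2$. Then there are $i,j$, with $2\leq i\leq n-1$, such that $y_{j-1}$ is adjacent to $x_i$ and $x_{i-1}$ is adjacent to $y_j$.
\end{lemma}

\begin{proof}
With $\ell=\ell(xH,zH)$ we have $m\leq\ell+4$ and $n\leq\ell+6$, so $\ell\geq33$. By Lemma~\ref{lem:length} the two projections miss at most $18$ and $12$ oriented edges of $[xH,zH]$ respectively. Hence both traverse at least three of the same oriented edges. The first path traverses one of these at a step $i$ with $2\leq i\leq n-1$. So $x_{i-1}H=y_{j-1}H$ and $x_iH=y_jH$ for some $j$. Now $x_iH=y_jH\in y_{j-1}D$ and $y_{j-1}H=x_{i-1}H\in x_iD$, which is the first adjacency. The second is symmetric.
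\end{proof}

\subsection{Characterisation of acylindrically hyperbolic groups}

\begin{theorem}\label{thm:ah}
For a countable group $G$ which is not virtually cyclic, the following are equivalent.
\begin{enumerate}[1)]
\item $G$ is acylindrically hyperbolic.
\item $G$ has a geodesically perfect group system of width $38$ whose Cayley graph is an unbounded quasi-tree on which $G$ acts acylindrically.
\item $G$ has a geodesic group system of finite width whose Cayley graph is unbounded and on which $G$ acts acylindrically.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1), and take $\Gamma$ as above. By Lemma~\ref{lem:length} and (S3), the map $x\mapsto xH$ is an equivariant quasi-isometry from the Cayley graph to $\cP$. So the Cayley graph is a quasi-tree, and the action on it is acylindrical by (S4). Every walk can be continued by a legal turn, so $\ell$ is unbounded by (S1). Hence so is $d$.

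Let $x_0,\dots,x_n$ be a path all of whose proper subpaths are geodesics, with $n\geq39$. Let $y_0,\dots,y_m$ be a geodesic with the same ends. Then $n-1\leq m+1$, so Lemma~\ref{lem:exchange} applies and gives
\[
i=d(x_0,x_i)\leq j,\qquad n-i+1=d(x_{i-1},x_n)\leq m-j+1.
\]
Adding, we find $n\leq m$, so the path is a geodesic. By induction every $38$-local geodesic is a geodesic. By Lemma~\ref{lem:local}, $S=R_{38}$ is a geodesic group system for $G$.

Now let both paths be geodesics, of length $n\geq39$. The same inequalities give $i=j$. So $y_0,\dots,y_{i-1},x_i,\dots,x_n$ is a geodesic which shares its first edge with one of them and its last edge with the other. By induction on $n$, the length-preserving rules of $S^{(38)}$ connect it to both. This proves 2).

Clearly 2) implies 3). Assume 3), with width $k$. A word of length $n$ representing $1$ reduces to the empty word in at most $n$ steps, each using a relator of length less than $2k$. So the Cayley graph satisfies a linear isoperimetric inequality, and is hyperbolic \cite[Theorem III.H.2.9]{BH}. This gives 1).
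\end{proof}

\section{Geodesic systems and pregroups}\label{sec:pregroups}

\subsection{Bounded universal groups}

We need only one property of a pregroup $P$ with universal group $U(P)$: in the Cayley graph of $U(P)$ with respect to $P\setminus\{1\}$, every $2$-local geodesic is a geodesic (\cite{Sta}, \cite[Theorem 8.4]{DDM}). Graphs with this property are known as Ptolemaic graphs, cf.\ \cite{How}. The next result is an analogue for them of Serre's fixed point criterion for trees \cite[I.6.5]{Ser}.

\begin{proposition}\label{prop:bounded}
Suppose that $G=U(P)$ is generated by a finite set $\Sigma$ of involutions, and that $\gen{st}$ has bounded $P$-length for all $s,t\in\Sigma$. Then $G$ has bounded $P$-length.
\end{proposition}

\begin{proof}
We work in the Cayley graph. A \emph{branch} is a connected component $E$ of what remains after deleting a vertex $z_E$ and its neighbours. Let $\partial E$ be the set of vertices outside $E$ with a neighbour in $E$. It consists of neighbours of $z_E$. We write $U^c$ for $G\setminus U$.

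\medskip
(a) \emph{A vertex $x\in E$ adjacent to one vertex of $\partial E$ is adjacent to all of them, and distinct vertices of $\partial E$ are adjacent.}

We have $d(x,z_E)=2$. For $y\in\partial E$, take a shortest path from $x$ to $y$ within $E\cup\{y\}$ and continue it to $z_E$. This is a $2$-local geodesic, so it has length two, and $x$ is adjacent to $y$. If $y,y_1\in\partial E$ were at distance two, then $x,y,z_E,y_1$ would be a $2$-local geodesic with adjacent ends.

\medskip
(b) \emph{If $E,F$ are branches, $E$ meets $\partial F$ and $F$ meets $\partial E$, then $E\cup F=G$.}

The vertex $z_E$ has a neighbour in $F$, so it lies in $F\cup\partial F$. It is at distance at least two from the vertices of $E\cap\partial F$. By (a) it therefore lies in $F$ and has no neighbour in $\partial F$. Hence $\partial E\subseteq F$. Similarly $\partial F\subseteq E$, so no edge leaves $E\cup F$.

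\medskip
Branches are connected, so (b) applies if $E\cap F$, $E\setminus F$ and $F\setminus E$ are all non-empty. Take $F=sE$ for an involution $s$, and note that an inclusion between $E$ and $sE$ is an equality. It follows that if $U$ is a branch or the complement of one, then
\begin{equation}\label{tri}
sU=U\quad\text{or}\quad sU\subseteq U^c\quad\text{or}\quad sU^c\subseteq U.
\end{equation}
By (b) again, two disjoint branches joined by an edge are complementary.

\medskip
(c) \emph{Let $U$ be a branch or the complement of one, and let $s,t\in\Sigma$. If $tU\subseteq U^c$ and $sU^c\subseteq U$, then both inclusions are equalities.}

By symmetry let $U$ be a branch. If $tU\neq U^c$, no edge joins $U$ to $tU$. Then the $1$-neighbourhood of $U$ lies in $tU^c\subseteq tsU$, and so the $n$-neighbourhood lies in $(ts)^nU$. For $x\in U$ and $y\notin U$ this gives $d(x,(ts)^ny)>n$ for all $n$, contrary to the hypothesis. So $tU=U^c$. Now $U^c$ is a branch too, and the same argument gives $sU^c=U$.

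\medskip
Call such a set $U$ \emph{small} if each $s\in\Sigma$ satisfies $sU=U$ or $sU\subseteq U^c$. By \eqref{tri} and (c), $U$ is small as soon as $tU\subseteq U^c$ for one $t\in\Sigma$. Hence one of $U$ and $U^c$ is small. Moreover, if $U$ is small and $sU\neq U$, then $s(sU)\subseteq(sU)^c$, so $sU$ is small. Thus all translates of a small set are small. A small set cannot contain $\{1\}\cup\Sigma$, for then every generator would preserve it and it would be all of $G$. So no small set contains a ball of radius $r=\max_{s\in\Sigma}d(1,s)$.

Suppose that $G$ is unbounded, and take a geodesic $x_{-n},\dots,x_n$ with $n=r+2$. The balls of radius $r$ about $x_n$ and $x_{-n}$ lie in branches determined by $x_0$. These branches differ by (a), since $x_1$ and $x_{-1}$ are not adjacent. So there is a branch such that neither it nor its complement is small, a contradiction.
\end{proof}

\begin{corollary}\label{cor:coxeter}
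Let $G$ be a finitely generated Coxeter group in which any two of the standard generators generate a finite group. Then $G$ has bounded $P$-length for every pregroup $P$ with $U(P)=G$.
\end{corollary}

The reflection group of the hyperbolic $(2,3,7)$ triangle is an example. By Theorem~\ref{thm:ah} it nevertheless has a geodesically perfect system of finite width with unbounded Cayley graph.

\subsection{A system of width three}

If a geodesic group system is triangular or finite, then by \cite[Theorem 8.10 and Corollary 8.7]{DDM} and their proofs the group is $U(P)$ for a pregroup $P$ whose word metric is bi-Lipschitz equivalent to the given one. This does not extend to width three. Our example is based on counting occurrences of a word, as in Brooks' quasimorphisms \cite{Bro}.

\begin{theorem}
The group $G=\gen{a,b,c\mid a^2=b^2=c^2=1}$ has a geodesic group system of width three whose word metric is not bi-Lipschitz equivalent to that of any pregroup $P$ with $U(P)=G$.
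\end{theorem}

\begin{proof}
Write $[x,z]$ for geodesics in the Cayley tree of $G$ with respect to $a,b,c$. A \emph{mark} is a segment labelled $abc$ or $cba$. Two distinct marks on one geodesic share at most one edge, so they have no interior vertex in common. Let $\nu(x,z)$ be the number of marks on $[x,z]$, and put $\Gamma=\{g\neq1\mid\nu(1,g)=0\}$.

A mark of $[x,z]$ which lies on neither $[x,y]$ nor $[y,z]$ has the projection of $y$ to $[x,z]$ as an interior vertex. Hence $\nu(x,z)\leq\nu(x,y)+\nu(y,z)+1$. On the other hand, cutting $[x,z]$ at one interior vertex of each mark gives pieces in $\Gamma$. So the $\Gamma$-metric is $d(x,z)=\nu(x,z)+1$ for $x\neq z$.

Let $x_0,\dots,x_n$ be a $3$-local geodesic for $\Gamma$, with $n\geq3$. Let $W_i$ be the unique mark on $[x_{i-1},x_{i+1}]$, oriented along this segment. The segment $[x_{i-1},x_{i+2}]$ carries exactly two marks. Let $p,q$ be the projections of $x_i,x_{i+1}$ to it. The segments $[x_{i-1},p]$, $[p,q]$ and $[q,x_{i+2}]$ contain no mark, so $p$ is interior to the first mark and $q$ to the second. The first mark then lies on $[x_{i-1},q]\subseteq[x_{i-1},x_{i+1}]$, and the second on $[p,x_{i+2}]\subseteq[x_i,x_{i+2}]$. They are therefore $W_i$ and $W_{i+1}$, with their given orientations.

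Consequently the path in the tree which runs from $x_0$ through the middle edges of $W_1,\dots,W_{n-1}$ to $x_n$ has no backtracking and contains all these marks. Thus $d(x_0,x_n)\geq n$. By Lemma~\ref{lem:local}, $R_3$ is a geodesic group system for $G$.

The metric $d$ is unbounded, while the subgroups generated by two of $a,b,c$ lie in $\Gamma\cup\{1\}$. By Proposition~\ref{prop:bounded}, no pregroup metric is unbounded on $G$ and bounded on these subgroups.
\end{proof}

By Theorem~\ref{thm:ah}, width $38$ suffices for every countable acylindrically hyperbolic group. The proof of Proposition~\ref{prop:bounded} uses only that $2$-local geodesics are geodesics, so width two does not. We have not closed this gap.

\begin{problem}
What is the least $k$ such that every countable acylindrically hyperbolic group has a geodesic group system of width $k$ with unbounded Cayley graph? Is it three?
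\end{problem}

\end{document}
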